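\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\SW}{\mathrm{SW}^{\max}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Z}{\mathcal{Z}}

\title{The Limits of Price Discrimination with Correlated Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet*{bergemann} showed that an intermediary can segment a monopoly market so that buyers receive all the surplus that an uninformed seller fails to capture. We ask how much of this benchmark survives when the seller auctions an item to several buyers with arbitrarily correlated values. In each segment she runs a revenue-optimal, possibly randomized, dominant-strategy and ex-post individually rational auction.

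We determine exactly for which numbers of buyers a constant fraction can be guaranteed. With two buyers, a polynomial-time segmentation always delivers a quarter of the benchmark, although the full benchmark can be out of reach even for independent values. With three or more buyers, no positive fraction can be guaranteed. In contrast, any number of i.i.d.\ buyers can be given the entire benchmark.

The positive results extract equal-revenue markets on specially chosen supports. The impossibility result builds a circuit out of the monotonicity constraints of a three-buyer auction.
\end{abstract}

\section{Introduction}

We consider a seller with one item, several competing buyers, and an intermediary who knows the buyers' values. An ad exchange is the standard example. It knows a great deal about the advertisers and decides what to tell the publisher, who then chooses the selling rules. Advertisers respond to the same features of an impression, so their values are typically correlated.

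\paragraph{Information Intermediary.}
Let $\SW$ be the welfare of the efficient allocation and $\Rev$ the seller's optimal revenue without information. The seller can ignore whatever she is told, so consumer surplus never exceeds
\[
\Opt=\SW-\Rev .
\]
For a single buyer, \citet{bergemann} prove that some segmentation attains $\Opt$. This can also happen with competition.

\begin{example}\label{ex:intro}
Two buyers have value profiles $(2,1)$, $(4,1)$, $(2,3)$ with masses $1,3,1$. The optimal auction leaves $(2,1)$ unsold and extracts the full value elsewhere. Thus $\Rev=15$, $\SW=17$, and consumer surplus is zero. Split the masses into $(1,1,1)$ and $(0,2,0)$. In the first segment, it is optimal to offer buyer 1 the price $2$ when buyer 2 reports $1$. Consumer surplus rises to $2=\Opt$.
\end{example}

\paragraph{Competition and Correlation.}
\citet{alijani} raised the question of how far the single-buyer theorem extends to auctions. They study independent values, and their main positive result is a constant approximation of $\Opt$ for i.i.d.\ regular buyers. To our knowledge, the question has remained open for correlated values.

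Under correlation, interim participation constraints typically let the seller extract everything \citep{cremer}, which makes $\Opt$ zero. We therefore use the standard model of correlated auctions \citep{ronen,dobzinski}, with dominant strategies and ex-post participation.

\subsection{Overview of Results}

\subsubsection{Correlated Buyers}

Our main result locates the point at which the single-buyer theorem stops holding even approximately.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
With two buyers, some segmentation always yields consumer surplus at least $\Opt/4$. With three or more buyers, for every $\varepsilon>0$ there is a market with $\Opt>0$ in which every segmentation yields at most $\varepsilon\cdot\Opt$.
\end{theorem}

Some loss is unavoidable with two buyers, even when they are independent.

\begin{example}\label{ex:indep}
Buyer 1 has value $3,4,6$ with probabilities $\frac14,\frac14,\frac12$. Independently, buyer 2 has value $1$ or $2$ with equal probability. Here $\Opt=30/24$, but no segmentation gives the buyers more than $29/24$.
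\end{example}

\paragraph{Insights.}
The impossibility allows any number of segments, unlimited computation, and tie-breaking chosen by the intermediary. Its source is that a sale at one profile restricts sales at other profiles. With two buyers, these restrictions have witnesses of at most four profiles. With three buyers, they can perform arithmetic on allocation probabilities.

\paragraph{Technical Contribution: Choosing the Supports.}
Our positive results resemble the work of \citet*{munagala} on price regulation. They treat the support of each equal-revenue segment as a design choice, maintain an invariant on the residual market, and analyze what remains by comparing it with the seller's revenue. We work with auctions rather than prices. For two buyers, we identify supports on which four competing concessions by the seller can be equalized. We then show that if few such segments fit in the market, the uninformed seller already earns nearly everything. For i.i.d.\ buyers, greedy extraction applies directly, with an invariant on virtual values. The three-buyer result needs a separate construction.

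\subsubsection{Identically Distributed Buyers}

\begin{theorem}[Informal; see Theorem~\ref{thm:iid}]
For any number of i.i.d.\ buyers, some segmentation is efficient and leaves the seller's revenue unchanged.
\end{theorem}

This improves the constant approximation of \citet{alijani} to exact optimality and removes regularity. The segments are product distributions, so the distinction between interim and ex-post participation plays no role here.

\subsection{Additional Related Work}

\paragraph{Price Discrimination.}
Segmentation is an instance of Bayesian persuasion \citep{kamenica}. \citet{alijani} also prove a factor-$2$ impossibility for independent buyers. Their seller faces interim participation constraints, and we do not use that result. Single-buyer extensions include multiple products \citep{haghpanah,heumann} and a privately known cost \citep{deng}. \citet{banerjee} use two-point equal-revenue segments for fairness, and our four-point segments are a two-buyer analogue. The idea of giving a value the same virtual value in all segments is present in the work of \citet{heumann} on screening.

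\paragraph{Correlated Auctions.}
\citet{dobzinski} compute optimal randomized auctions by linear programming. \citet{papadimitriou} view deterministic auctions as packings of axis-parallel segments. They show that two buyers are tractable, and they use three-dimensional gadgets to prove NP-hardness for three. We borrow their geometric view. Our separation is not computational, since our seller's problem is a linear program.

\subsection{Roadmap}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} states the main theorem and describes the constructions. Appendix~\ref{app:proofs} contains its proof, and Appendix~\ref{app:iid} treats i.i.d.\ buyers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Auction Model}

Buyer $i\in[n]$ has a finite set $V_i$ of nonnegative values. A \emph{market} $\bx$ assigns a mass $x_v\ge0$ to each profile $v\in V=V_1\times\dots\times V_n$. We do not normalize total mass. Write $h(v)=\max_i v_i$ and $\SW(\bx)=\sum_v x_vh(v)$.

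An auction specifies winning probabilities $X_i(v)$, with $\sum_iX_i(v)\le1$, and payments for all $v\in V$. For any reports of the others, truthful reporting must be optimal for each buyer and give him nonnegative utility, in expectation over the auction's coins. The largest revenue of such an auction is $\Rev(\bx)$.

The \emph{ray} $R_i(v)$ consists of the profiles obtained from $v$ by weakly raising coordinate $i$. Its \emph{price} is $v_i$.

\begin{definition}[Ray Auction]
A ray auction gives nonnegative weights to rays, with total weight at most $1$ through each profile. At every profile on $R_i(v)$, that ray sells to buyer $i$ at price $v_i$ with probability equal to its weight.
\end{definition}

Ray auctions are truthful and individually rational. Conversely, in any auction $X_i$ is nondecreasing along each line in direction $i$, so its increments define ray weights. Participation at the lowest value and the adjacent downward incentive constraints bound each payment by that of the resulting ray auction. An optimal auction therefore agrees with a ray auction on the support of the market, and we consider only ray auctions.

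For $i\ne j$, we will repeatedly use that
\begin{equation}\label{eq:meet}
R_i(p)\cap R_j(q)\ne\emptyset\iff p_i\le q_i,\quad q_j\le p_j,\quad\text{and } p_k=q_k\text{ for all }k\notin\{i,j\}.
\end{equation}

The \emph{shortfall} of an auction on $\bx$ is $\SW(\bx)$ minus its revenue. It equals consumer surplus plus lost welfare. Optimal auctions minimize the shortfall, and the minimum is $\Opt(\bx)$.

\subsection{Information Intermediary Model}

\begin{definition}[Market Scheme]
A market scheme $\Z$ for $\bx^*$ consists of finitely many markets that sum to $\bx^*$, each with an auction that is revenue-optimal for it. Its total consumer surplus is $\CS(\Z)$.
\end{definition}

Let $\rho_n$ be the infimum of $\sup_{\Z}\CS(\Z)/\Opt(\bx^*)$ over all $n$-buyer markets with $\Opt(\bx^*)>0$. The theorem of \citet{bergemann} says that $\rho_1=1$. Our question is:
\begin{quote}
\emph{For which $n$ is $\rho_n$ equal to one, and for which $n$ is it positive?}
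\end{quote}

\section{Market Schemes for Correlated Buyers}\label{sec:main}

\subsection{Main Theorem and Overview}

\begin{theorem}[Main Theorem]\label{thm:main}
The following hold.
\begin{enumerate}
\item $\rho_2\ge1/4$, and a scheme with this guarantee can be found in polynomial time.
\item $\rho_2\le29/30$, even for independent values.
\item $\rho_n=0$ for every $n\ge3$.
\end{enumerate}
\end{theorem}

The three parts are proved in Appendices~\ref{app:two}, \ref{app:gap} and~\ref{app:three}.

\subsection{Outline of Analysis}

\subsubsection{A Market Scheme for Two Buyers}

Let $\one_v$ denote unit mass at $v$.

\begin{definition}[Balanced Market]\label{def:balanced}
A \emph{quadruple} $Q=(a,a',b,b')$ consists of profiles, not necessarily distinct, such that $a'\in R_1(a)$, $b'\in R_2(b)$, and either $a=b$ or both $a_1>b_1$ and $a_2<b_2$. Its balanced market is
\[
\by^Q=\frac{\one_a}{h(a)}+\frac{\one_{a'}}{h(a')-a_1}+\frac{\one_b}{h(b)}+\frac{\one_{b'}}{h(b')-b_2},
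\]
where all four denominators are required to be positive.
\end{definition}

The rays $R_2(a)$ and $R_1(b)$ meet. The seller must therefore leave $a$ unsold, leave $b$ unsold, serve buyer 1 at $a$, or serve buyer 2 at $b$. The four terms of $\by^Q$ charge one unit for each of these concessions. We show that she is always willing to make one that benefits a buyer.

Our scheme extracts as many balanced markets as possible:
\begin{equation}\label{eq:lp}
\max\Big\{\sum_Q\alpha_Q:\ \sum_Q\alpha_Q\by^Q\le\bx^*,\ \alpha\ge0\Big\},
\end{equation}
where $Q$ ranges over quadruples in the support of $\bx^*$. The residual market is one further segment.

\subsubsection{Impossibility for Three Buyers}

We use one main profile, many light profiles at which the seller cannot afford to withhold the item, and some high profiles that receive rent when certain rays are used. An uninformed seller avoids these rents by misallocating at the main profile. That loss makes $\Opt$ large.

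Paying rent lets her allocate correctly at the main profile more often, but the improvement is only logarithmic in the rent. In \emph{every} segment, she can halve the rent at a negligible cost. Her optimal auction therefore pays almost none.

\section{Conclusions}

For correlated values, a constant fraction of the single-buyer benchmark can be guaranteed if and only if there are at most two buyers. The full benchmark can be guaranteed only with one buyer. For i.i.d.\ values, it is always attainable. We have not determined the exact value of $\rho_2$. Our three-buyer construction also uses the seller's ability to randomize, and we make no claim about three buyers facing a seller restricted to deterministic auctions.

\begin{thebibliography}{99}\small
\bibitem[Alijani et~al.(2022)]{alijani} R. Alijani, S. Banerjee, K. Munagala, and K. Wang. The limits of an information intermediary in auction design. \emph{EC}, 2022.
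\bibitem[Banerjee et~al.(2024)]{banerjee} S. Banerjee, K. Munagala, Y. Shen, and K. Wang. Fair price discrimination. \emph{SODA}, 2024.
\bibitem[Bergemann et~al.(2015)Bergemann, Brooks, and Morris]{bergemann} D. Bergemann, B. Brooks, and S. Morris. The limits of price discrimination. \emph{American Economic Review}, 2015.
\bibitem[Bergemann et~al.(2024)]{heumann} D. Bergemann, T. Heumann, and M. Wang. A unified approach to second and third degree price discrimination, 2024; and Screening and segmenting: A consumer surplus perspective. Working papers.
\bibitem[Cr\'emer and McLean(1988)]{cremer} J. Cr\'emer and R. McLean. Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica}, 1988.
\bibitem[Deng et~al.(2026)]{deng} Y. Deng, Y. Li, W. Tang, and H. Zhang. The limits of price discrimination with a Bayesian seller. arXiv:2607.12615.
\bibitem[Dobzinski et~al.(2011)]{dobzinski} S. Dobzinski, H. Fu, and R. Kleinberg. Optimal auctions with correlated bidders are easy. \emph{STOC}, 2011.
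\bibitem[Elkind(2007)]{elkind} E. Elkind. Designing and learning optimal finite support auctions. \emph{SODA}, 2007.
\bibitem[Haghpanah and Siegel(2022)]{haghpanah} N. Haghpanah and R. Siegel. The limits of multiproduct price discrimination. \emph{American Economic Review: Insights}, 2022.
\bibitem[Kamenica and Gentzkow(2011)]{kamenica} E. Kamenica and M. Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 2011.
\bibitem[Munagala et~al.(2024)Munagala, Shen, and Xu]{munagala} K. Munagala, Y. Shen, and R. Xu. The limits of interval-regulated price discrimination. arXiv:2406.06023.
\bibitem[Myerson(1981)]{myerson} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.
\bibitem[Papadimitriou and Pierrakos(2011)]{papadimitriou} C. Papadimitriou and G. Pierrakos. On optimal single-item auctions. \emph{STOC}, 2011.
\bibitem[Ronen(2001)]{ronen} A. Ronen. On approximating optimal auctions. \emph{EC}, 2001.
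\end{thebibliography}

\appendix

\section{Proofs for Correlated Buyers}\label{app:proofs}

\subsection{The Two-Buyer Market Scheme}\label{app:two}

\paragraph{Proof Sketch.}
We first show that a balanced market yields a unit of consumer surplus. We then round the dual of \eqref{eq:lp} to an auction, which shows that the program has value at least $\Opt(\bx^*)/4$.

\subsubsection{Proof of Theorem~\ref{thm:main}(1): Consumer Surplus of a Segment}

\begin{lemma}\label{lem:balanced}
Some optimal auction for $\by^Q$ has consumer surplus at least $1$.
\end{lemma}

\begin{proof}
Given a two-buyer auction, draw $\theta$ uniformly from $(0,1)$. Let buyer 1 win where $X_1\ge\theta$ and buyer 2 where $X_2>1-\theta$. This writes the auction as a mixture of deterministic ray auctions, so some optimal auction is deterministic.

Since $R_2(a)$ meets $R_1(b)$, a deterministic auction leaves $a$ unsold, leaves $b$ unsold, serves buyer 1 at $a$, or serves buyer 2 at $b$. In the third case the payment at $a'$ is at most $a_1$, and in the fourth the payment at $b'$ is at most $b_2$. In every case the shortfall is at least $1$. We distinguish three cases.

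\textbf{Case 1:} $b_1\ge b_2$. Then $a_1\ge a_2$ and $h(a')=a'_1>a_1$. Sell to the highest buyer, breaking ties for buyer 1. On each line, start the ray at the lowest support profile where its buyer wins. Every support profile other than $a'$ pays its highest value, and $a'$ pays $a_1$. The profile $a'$ differs from $a,b,b'$, so shortfall and consumer surplus both equal $1$. This auction is optimal.

\textbf{Case 2:} $a_2\ge a_1$. This is symmetric to Case 1.

\textbf{Case 3:} $a_1>a_2$ and $b_2>b_1$. The four profiles are distinct, with $h(a')=a'_1$ and $h(b')=b'_2$. Take a deterministic optimal auction. If it serves buyer 1 at $a$ or buyer 2 at $b$, consumer surplus is at least $1$. Otherwise, by symmetry, assume $a$ is unsold. Keep only the rays containing $b$ or $b'$, and add $R_1(a)$, which meets none of them. The shortfall on $\{b,b'\}$ is unchanged. The shortfall on $\{a,a'\}$ was at least $1$ and is now exactly $1$, all of it consumer surplus. The new auction is optimal as well.
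\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}(1): Value of the Program}

\begin{proposition}\label{prop:dual}
The value of \eqref{eq:lp} is at least $\Opt(\bx^*)/4$.
\end{proposition}

\begin{proof}
By duality, the value equals $\lambda\cdot\bx^*$ for some $\lambda\ge0$, indexed by the support, with $\lambda\cdot\by^Q\ge1$ for all $Q$. Put $t(v)=h(v)-4\lambda_v$. It suffices to find an auction that collects at least $t(v)$ at each support profile $v$.

Let $N$ be the set of support profiles with $t(v)>0$. Call a ray \emph{bad} if it contains a support profile $u$ for which $t(u)$ exceeds its price. Let $A$ be the set of $v\in N$ with $R_1(v)$ bad, and $B$ the set of $v\in N$ with $R_2(v)$ bad.

We claim that no $a\in A$ and $b\in B$ satisfy $a_1\ge b_1$ and $a_2\le b_2$. Suppose such a pair exists. If $a_2=b_2$, then $b\in A\cap B$. If $a_1=b_1$, then $a\in A\cap B$. So we may assume that $a=b$ or that both inequalities are strict. Let $a'$ and $b'$ witness that the two rays are bad. Each denominator in Definition~\ref{def:balanced} then exceeds four times $\lambda$ at the corresponding profile. Hence $Q=(a,a',b,b')$ is a quadruple with $\lambda\cdot\by^Q<1$, a contradiction.

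Assign $R_2(v)$ to $v\in N$ if some $a\in A$ has $a_1\ge v_1$ and $a_2\le v_2$. Otherwise assign $R_1(v)$. No assigned ray is bad, by the claim in the first case and because $v\notin A$ in the second. If assigned rays $R_2(v)$ and $R_1(w)$ met, then $w_1\le v_1$ and $w_2\ge v_2$, so $w$ would have been assigned $R_2(w)$.

Giving weight $1$ to the lowest assigned ray on each line therefore defines an auction. Every $v\in N$ lies on one of its rays and pays at least $t(v)$. Every other support profile pays at least $0\ge t(v)$.
\end{proof}

Lemma~\ref{lem:balanced} and Proposition~\ref{prop:dual} give $\CS(\Z)\ge\Opt(\bx^*)/4$. For a support of size $s$, program \eqref{eq:lp} has at most $s^4$ variables, which proves part 1.

\subsection{Two Independent Buyers}\label{app:gap}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
In Example~\ref{ex:indep}, the virtual values are $0,0,6$ and $0,2$. Thus $\Rev=7/2$ by Myerson's theorem (stated in Appendix~\ref{app:iid}), while $\SW=19/4$. Consider two ray auctions, written as weighted sums of rays:
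\begin{align*}
\mathcal A&=\tfrac13R_1(4,1)+\tfrac23R_1(6,1)+R_1(6,2)+\tfrac23R_2(3,1)+\tfrac13R_2(3,2)+R_2(4,2),\\
\mathcal B&=\tfrac29R_1(3,1)+\tfrac79R_1(6,1)+\tfrac16R_1(4,2)+\tfrac56R_1(6,2)\\
&\qquad+R_2(3,2)+\tfrac23R_2(4,1)+\tfrac16R_2(4,2).
\end{align*}
Both are feasible, and their total payments are
\[
\begin{array}{c|cccccc}
&(3,1)&(4,1)&(6,1)&(3,2)&(4,2)&(6,2)\\\hline
\mathcal A&2/3&4/3&16/3&4/3&2&6\\
\mathcal B&2/3&4/3&16/3&2&5/3&17/3
\end{array}
\]
Let $r(\by)$ be the revenue of $\mathcal A$ on $\by$, so that $r(\bx^*)=7/2$. We show that every optimal auction on every segment $\by$ has consumer surplus at most
\begin{equation}\label{eq:gap}
\SW(\by)-r(\by)-y_{32}/3 .
\end{equation}
If buyer 1 never wins at $(3,2)$, lost welfare is at least $y_{32}$ and revenue is at least $r(\by)$, which gives \eqref{eq:gap}.

Otherwise $R_1(3,2)$ has positive weight. It can be replaced by equal weights on $R_1(4,2)$ and $R_2(3,2)$, so optimality forces $y_{32}\ge y_{42}+y_{62}$. Then $\mathcal B$ earns
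\[
r(\by)+(2y_{32}-y_{42}-y_{62})/3\ge r(\by)+y_{32}/3,
\]
which again gives \eqref{eq:gap}. Summing over segments yields $\CS(\Z)\le5/4-1/24=29/24$.
\end{proof}

\subsection{Three or More Buyers}\label{app:three}

Buyers whose only value is zero change nothing, so part 3 follows from the next theorem.

\begin{theorem}\label{thm:three}
For every $K=2^\kappa$ with $\kappa\ge1$, there is a three-buyer market with $\Opt(\bx^*)>0$ in which every market scheme satisfies $\CS(\Z)\le(38/K)\,\Opt(\bx^*)$.
\end{theorem}

\paragraph{Proof Sketch.}
We define a system of packing constraints whose output responds logarithmically to slack. We then realize the system by rays in three dimensions. Finally, we choose masses so that slack is paid for by consumer surplus or by lost sales.

\subsubsection{Proof of Theorem~\ref{thm:three}: The Circuit}

The circuit consists of \emph{posts} and a separate \emph{terminal} $T$. Each post has three \emph{arms}, each of which is an input, an output, or a guard. Inputs and outputs are \emph{active}. The terminal has one input. Certain pairs and triples of active arms are declared \emph{conflicts}.

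A \emph{state} gives nonnegative weights to the active arms, with sum at most $1$ at each post and in each conflict. The \emph{slack} $\tau_p$ of a post $p$ is $1$ minus the weight of its active arms.

A \emph{relay} is a post with one input, one output, and one guard. A \emph{wire} from an output to an input is a nonempty sequence of relays. Along the wire, including at its two ends, each output conflicts with the next input. The lengths of the wires will be fixed later. We use five gates. Each external input or output is attached to one wire unless stated otherwise.
\begin{itemize}
\item A \emph{source} is a post with one output and two guards.
\item A \emph{copy} is a post with an input, an output, and a guard. Two wires leave its output.
\item An \emph{AND} is a post with two inputs and one output.
\item A \emph{halver} has two posts. The first has one input and two outputs. Both outputs are wired to the single input of the second, which also has an output and a guard.
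\item An \emph{adder} has three posts, each with an input, an output, and a guard. The outputs of the first two and the input of the third form a triple conflict.
\end{itemize}

The circuit has two parts. Let $J=K+\kappa+1$.

The \emph{core} receives a signal $b_0$. For $j=1,\dots,J$, it copies $b_{j-1}$ to both inputs of an AND, whose output is $b_j$. Using further copies, it sends $b_{\kappa+2},\dots,b_J$ to the $K$ leaves of a complete binary tree. Each internal node of the tree passes its two incoming signals through halvers and then into an adder. The root is wired to $T$.

The \emph{monitor} has one source for each core post that has a guard, including the relays of the core. A chain of ANDs combines these sources, and a final wire delivers the result to the core as $b_0$. All these wires belong to the monitor.

\paragraph{Evaluating the Circuit.}
Fix slacks $\tau_p\in[0,1]$. Say that an input \emph{receives} $a$ if its conflicts cap its weight at $1-a$. A post whose inputs receive $a_1,\dots,a_m$ has least possible total output
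\[
\Big(1-\tau_p-\sum_{i=1}^m(1-a_i)\Big)^+ .
\]
Consequently:
\begin{itemize}
\item A wire with total slack $t$ turns $a$ into $(a-t)^+$.
\item An AND outputs $(a_1+a_2-1-\tau_p)^+$.
\item Suppose the first post of a halver has total output $o$, and its two wires have slacks $t_1,t_2$. Under the best split, the second post receives $(o-t_1-t_2)^+/2\le1/2$.
\item The third post of an adder receives the sum of the outputs of the other two.
\end{itemize}
These expressions are nondecreasing in the incoming signals, and the circuit is acyclic. Evaluating them in order therefore gives lower bounds on the signals of every state with slack $\tau$. One state attains all the bounds, since the two summands at each adder are at most $1/2$.

Write $b_j(\tau)$ for these least signals and $\beta(\tau)$ for the signal received by $T$. The largest possible weight of the input of $T$ is $1-\beta(\tau)$. The formulas give
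\begin{equation}\label{eq:signals}
\beta(0)=1,\qquad b_0(\tau)=\Big(1-\sum_{p\in\text{monitor}}\tau_p\Big)^+,\qquad b_j(\tau)\le\big(1-2^j(1-b_0(\tau))\big)^+ .
\end{equation}

\begin{lemma}\label{lem:circuit}
Let $\Lambda=2^J+1$.
\begin{enumerate}
\item For every $\tau$, we have $\beta(\tau)\ge1-\Lambda\sum_p\tau_p$.
\item Let $u\ge0$. Suppose that $\sum_p(\tau_p-\tau'_p)^+\le2u$ and that some monitor post has $\tau'_p\ge\min(1,u/4)$. Then $\beta(\tau')\le\beta(\tau)+18/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $\tau,\tau'$, let $\Delta=\sum_p(\tau_p-\tau'_p)^+$ and $e_j=(b_j(\tau')-b_j(\tau))^+$. Let $\Delta_0$ be the part of $\Delta$ in the monitor, and $\Delta_j$ the part on the posts between $b_{j-1}$ and $b_j$. Then $e_0\le\Delta_0$ and $e_j\le2e_{j-1}+2\Delta_j$, so $e_j\le2^j\Delta$.

With the $b_j$ regarded as inputs, $\beta$ is monotone and $1/K$-Lipschitz in each leaf signal, and monotone and $1$-Lipschitz in each slack. Hence
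\begin{equation}\label{eq:lipschitz}
\beta(\tau')-\beta(\tau)\le\frac1K\sum_{j=\kappa+2}^{J}e_j+\Delta .
\end{equation}
Taking $\tau'=0$ proves the first statement.

For the second, \eqref{eq:signals} gives $b_j(\tau')=0$ whenever $2^ju\ge4$. If $u\ge1/K$, all leaves vanish and $\beta(\tau')=0$. Otherwise $\Delta\le2/K$, and
\[
\sum_je_j\le\sum_{j\le J:\,2^ju<4}2^{j+1}u\le16 .
\]
Now apply \eqref{eq:lipschitz}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:three}: Embedding}

We place each post at a point and identify its arms with the three upward axis-parallel half-lines from that point. We put $T=(0.9,0.7,0.6)$, with its input in direction 1. We also regard the direction-2 half-line from $T$ as an active arm, belonging to no conflict. A \emph{guarded line} is a line that contains a guard arm.

\begin{lemma}\label{lem:embed}
The wire lengths and the positions in $(0,1)^3$ can be chosen so that:
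\begin{enumerate}
\item[(a)] The arms of each conflict have a common point. The active arms through any point all start at that point or all belong to one conflict.
\item[(b)] Each guarded line contains exactly one monitor post and at most one core post, which lies above it. It contains no active arm and does not contain $T$.
\item[(c)] A guard arm of a monitor post meets active arms only at the posts on its line.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:meet}, the arms of two points with no common coordinate do not meet. Suppose two points share exactly one coordinate. If they are ordered in the same way in the other two, their arms do not meet. If they are ordered oppositely, exactly one pair of arms meets.

\emph{Gates.} Place all gates other than sources in $(1/2,1)^3$, using a new number for each coordinate, with one exception. For an adder, choose a new point $o$ and obtain its $i$-th post by lowering $o_i$ to a new number. The direction-$i$ arms of these three posts meet at $o$ and form the triple conflict.

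For each wire end, reserve a coordinate of its post that is not yet shared and that differs from the direction of its arm. Distinct ends at a post can reserve distinct coordinates, as follows.
\begin{itemize}
\item At a post with three active arms, direction $i$ reserves coordinate $i+1$ modulo $3$.
\item If one arm carries two wires, give it direction 1 and coordinates 2 and 3. Give the other active arm direction 2 and coordinate 1.
\item The $i$-th post of an adder reserves coordinate $i$, and $T$ reserves coordinate 2.
\end{itemize}

\emph{Wires.} Consider a wire from the direction-$i$ arm of $p$, with reserved coordinate $k$, to the direction-$j$ arm of $q$, with reserved coordinate $l$. Choose directions $d_1,\dots,d_{2m}$ such that:
\begin{itemize}
\item $d_1=i$, $d_2\notin\{i,k\}$, $d_{2m-1}\notin\{j,l\}$, and $d_{2m}=j$;
\item consecutive directions differ, and any four consecutive ones include all three;
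\item each direction occurs at both an odd and an even position.
\end{itemize}
To obtain such a sequence, cycle through the three directions for at least six steps. Reverse the cyclic order once if the ending requires it. Then continue until the required ending occurs at an even position.

Walk from $p$ to $q$, changing coordinate $d_t$ at step $t$, upward for odd $t$ and downward for even $t$. Each coordinate moves in both senses. We can therefore reach its prescribed final value by putting its local maxima near the top of the available interval and its local minima near the bottom. These are open conditions, so all intermediate values can be new numbers.

The relays are the interior points reached after an even number of steps. Their active arms follow the two adjacent steps. Consecutive posts share exactly one coordinate, and the intended arms meet at the point between them. No three posts on the walk share a coordinate, and $p$ and $q$ share only their reserved coordinates with the relays.

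Build the core in $(1/2,1)^3$ first, which fixes the number of sources. Build in the same cube the monitor's ANDs and the wires leaving them. At this stage, any coordinate value is shared by at most two points, and arms of distinct points meet only in conflicts.

\emph{Sources.} Let $p$ be a core post whose guard has direction $k$. Place its source $p^\circ$ by replacing $p_k$ with a new number in $(0,1/2)$. Give $p^\circ$ an output in a direction other than $k$, reserve coordinate $k$, and build its wire as above inside $(0,1)^3$.

It remains to check the two coordinates that $p^\circ$ inherits. Only the direction-$k$ arm of $p^\circ$ meets arms of $p$, and it meets the active ones at $p$ itself. Suppose a point $q$ from the previous stage shares coordinate $c\ne k$ with $p$, and let $i$ be the third direction. The conflict between $p$ and $q$ uses active arms, so it uses direction $i$ at $p$ and direction $k$ at $q$. Thus $p^\circ_i<q_i$ and $p^\circ_k<1/2<q_k$, and no arms of $p^\circ$ and $q$ meet.

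If $q$ has a source that also shares coordinate $c$, the guard of $q$ has direction $i$. The only meeting between the two sources is then between direction $k$ at $p^\circ$ and direction $i$ at $q^\circ$. Both arms are guards. This proves (a)--(c).
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:three}: The Market and Its Benchmark}

On each guarded line $L$, add a point $g_L$ whose coordinate along $L$ equals $2$. Let $\gamma=T_1-T_2=1/5$. Give mass $1$ to $T$ and mass $2\Lambda$ to each $g_L$. Give every post the same mass $\eta$, chosen so that the posts have total mass $\gamma/K$. Finally, add $M=\Lambda/\eta$ to every coordinate of every point. This is the market $\bx^*$, and $V_i$ is the set of $i$-th coordinates that occur. All conflict points lie in $V$.

Fix any auction $X$. Let $\sigma_p$ be its probability of not selling at post $p$. For a guarded line $L$ in direction $i$, let $u_L$ be the value of $X_i$ at the highest post on $L$. Put $u=\sum_Lu_L$.

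Give the active arm of $p$ in direction $i$ the weight $X_i(p)$, and give the input of $T$ the weight $X_1(T)$. By monotonicity and Lemma~\ref{lem:embed}(a), this is a state. Its slack $\tau_p$ equals $\sigma_p$ plus the winning probabilities in the guard directions of $p$. Each guarded line contains at most two posts, so
\begin{equation}\label{eq:slack}
\tau\ge\sigma,\qquad\sum_p(\tau_p-\sigma_p)\le2u,\qquad 1-X_1(T)\ge\beta(\tau).
\end{equation}

Let $\by\le\bx^*$, and let $C$ be the consumer surplus of $X$ on $\by$. At $g_L$, rays of total weight $u_L$ charge at most $M+1$ to a buyer with value $M+2$. Not serving buyer 1 at $T$ loses welfare at least $\gamma$, and not selling at a post loses at least $M$. Hence
\begin{equation}\label{eq:old}
C\ge\sum_Ly_{g_L}u_L,\qquad
\text{shortfall of }X\ \ge\ C+\gamma\,y_T\,\beta(\tau)+M\sum_py_p\sigma_p .
\end{equation}

\begin{proposition}\label{prop:benchmark}
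$\Opt(\bx^*)\ge\gamma$.
\end{proposition}

\begin{proof}
Write $s=\sum_p\sigma_p$. By \eqref{eq:slack}, \eqref{eq:old} and Lemma~\ref{lem:circuit}(1), every auction has shortfall on $\bx^*$ at least
\[
2\Lambda u+\gamma\big(1-\Lambda(s+2u)\big)+\Lambda s\ \ge\ \gamma .\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:three}: Consumer Surplus}

\begin{proposition}\label{prop:segment}
If $X$ is optimal for $\by\le\bx^*$, then
\[
C\le\frac{36\gamma}{K}\,y_T+2\sum_py_p .
\]
\end{proposition}

\begin{proof}
Let $L_0$ minimize $y_{g_L}$, and put $r=\min(1,u/4)$. Define $\tau'_p=\min(1,\sigma_p+r)$ for posts on $L_0$, and $\tau'_p=\sigma_p$ for all other posts. The line $L_0$ contains a monitor post. By \eqref{eq:slack} and Lemma~\ref{lem:circuit}(2),
\[
\beta(\tau')\le\beta(\tau)+18/K .
\]

Construct a ray auction $X'$ as follows.
\begin{itemize}
\item On the active arms of posts, use a state with slack $\tau'$ that attains the least signals.
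\item Give $R_1(T)$ weight $1-\beta(\tau')$ and $R_2(T)$ weight $\beta(\tau')$.
\item Give weight $r$ to the ray along $L_0$ that starts at its monitor post.
\item Give the ray along $L$ that starts at $g_L$ weight $1$ for $L\ne L_0$, and weight $1-r$ for $L=L_0$.
\end{itemize}
At a post on $L_0$, the total weight is $1-\tau'_p+r=\max(r,1-\sigma_p)\le1$. At every other post it is $1-\sigma_p$. At $T$ and at each $g_L$ it is $1$. At all remaining profiles, feasibility follows from Lemma~\ref{lem:embed} and the conflict constraints.

We now bound the shortfall of $X'$. At $T$ it is $\gamma y_T\beta(\tau')$. At a post $p$, the highest value is at most $M+1$ and the payment is at least $M(1-\sigma_p)$, so the shortfall is at most $y_p(1+M\sigma_p)$. At $g_L$ it is zero unless $L=L_0$. At $g_{L_0}$ it is at most
\[
2r\,y_{g_{L_0}}\le u\,y_{g_{L_0}}/2\le C/2,
\]
by \eqref{eq:old} and the choice of $L_0$.

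Since $X$ minimizes the shortfall, \eqref{eq:old} gives
\[
C+\gamma y_T\beta(\tau)+M\sum_py_p\sigma_p\ \le\ \frac C2+\gamma y_T\Big(\beta(\tau)+\frac{18}K\Big)+\sum_py_p(1+M\sigma_p).
\]
Rearranging proves the proposition.
\end{proof}

Summing Proposition~\ref{prop:segment} over the segments of any scheme gives $\CS(\Z)\le38\gamma/K$. Together with Proposition~\ref{prop:benchmark}, this proves Theorem~\ref{thm:three} and completes the proof of Theorem~\ref{thm:main}.

\section{Identically Distributed Buyers: Model and Results}\label{app:iid}

\subsection{Model and Preliminaries}

Let $f$ have positive masses $f_1,\dots,f_m$ on values $0<w_1<\dots<w_m$. Write $G_k=\sum_{j\ge k}f_j$, with $G_{m+1}=0$. Take the least nondecreasing concave function above the origin and the points $(G_k,w_kG_k)$. Its slope $\varphi_k$ on $[G_{k+1},G_k]$ is the nonnegative ironed virtual value of $w_k$.

We use the following theorem \citep{myerson,elkind}. For independent buyers with finite supports, the optimal revenue is the expected maximum of their nonnegative ironed virtual values. This holds under both interim and ex-post constraints.

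The sequence $\varphi_k$ is nondecreasing, and by definition
\begin{equation}\label{eq:invariant}
\sum_{j\ge k}f_j(\varphi_j-w_k)\ge0\quad\text{for every $k$ in the support.}
\end{equation}
Moreover, $\varphi_m=w_m$ and $\varphi_k<w_k$ for $k<m$. Indeed, the first piece of the concave function joins the origin to point $m$. For $k<m$, a positive $\varphi_k$ is the slope of a chord between points $l\le k<l'\le m$, and this slope is less than $w_l$.

\subsection{Results}

\begin{theorem}\label{thm:iid}
If the $n$ values are independent draws from $f$, some market scheme has $\CS(\Z)=\Opt(\bx^*)$.
\end{theorem}

\begin{proof}
We decompose $f$ greedily, keeping $\varphi$ fixed and maintaining \eqref{eq:invariant} for the residual.

Let $S$ be the support of a nonzero residual. The invariant at $\max S$ forces $\max S=m$. Define $e$ on $S$ from the top down by $e_m=1$ and
\[
e_k=\frac{w_{k^+}-w_k}{w_k-\varphi_k}\sum_{j>k}e_j,
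\]
where $k^+$ is the next element of $S$. By induction,
\begin{equation}\label{eq:equal}
\sum_{j\ge k}e_j\varphi_j=w_k\sum_{j\ge k}e_j\qquad\text{for all }k\in S .
\end{equation}
Subtract the largest multiple of $e$ that fits in the residual. By \eqref{eq:equal} the invariant is preserved, and the support shrinks. After at most $m$ steps, $f$ is a sum of vectors satisfying \eqref{eq:equal}.

Apply this decomposition independently to each buyer. Every segment is then a product market. By \eqref{eq:equal}, each marginal revenue curve is already concave and nondecreasing, and it gives $w_k$ the virtual value $\varphi_k$.

In each segment, sell to the highest buyer, with a fixed tie-breaking order. Start each ray at the lowest support profile on its line where that buyer wins. By \eqref{eq:equal}, the revenue is the expected virtual value of the winner. Since $\varphi$ is nondecreasing, this is the expected maximum virtual value, so the auction is optimal.

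Summing over segments gives revenue $\Rev(\bx^*)$ and welfare $\SW(\bx^*)$. The buyers receive the difference, which is $\Opt(\bx^*)$.
\end{proof}

\end{document}
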